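\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\maxdet}{maxdet}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Subdeterminant Maximization by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subdeterminant maximization asks for a $k\times k$ submatrix of an $m\times n$ matrix whose determinant is as large as possible in absolute value. Anari and Vuong proved that it has a polynomial time $k^{O(k)}$-approximation. They run a local search from the output of another approximation algorithm, and analyze it through an extension of the Pl\"ucker relations.

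We give a short proof of their theorem by showing that $k$ steps of Gaussian elimination with complete pivoting already yield a $k^k$-approximation, in $O(kmn)$ arithmetic operations. The analysis consists of a dimension count and Hadamard's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a matrix $A\in\R^{m\times n}$ and an integer $1\le k\le\min\{m,n\}$, the goal in subdeterminant maximization is to pick rows and columns that attain
\[
\maxdet_k(A):=\max\bigl\{\abs{\det(A_{I,J})} : I\subseteq[m],\ J\subseteq[n],\ \abs{I}=\abs{J}=k\bigr\}.
\]
When $k=\min\{m,n\}$, only one of the two sets has to be chosen. For that case Khachiyan \cite{Kha95} obtained a $k^{O(k)}$-approximation and Nikolov \cite{Nik15} a $2^{O(k)}$-approximation, while for some $c>1$ a $c^k$-approximation is NP-hard \cite{DEFM15}.

The general case arises in discrepancy theory, where $\max_k\maxdet_k(A)^{1/k}$ determines the hereditary discrepancy of $A$ up to polylogarithmic factors \cite{LSV86,Mat13}. Addressing a question of Nikolov, Anari and Vuong \cite{AV20} gave a polynomial time $k^{O(k)}$-approximation for all $k$. We reprove their theorem in the following explicit form.

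\begin{theorem}\label{thm:main}
Given $A\in\R^{m\times n}$ and $1\le k\le\min\{m,n\}$, Gaussian elimination with complete pivoting (Algorithm~\ref{alg:pivot}) finds sets $I\subseteq[m]$ and $J\subseteq[n]$ of size $k$ with
\[
k^k\cdot\abs{\det(A_{I,J})}\ge\maxdet_k(A).
\]
It uses $O(kmn)$ arithmetic operations and comparisons, and on rational inputs it runs in polynomial time in the bit model.
\end{theorem}

The proof in \cite{AV20} establishes a new quadratic identity among minors, deduces an exchange inequality from it, and concludes that a local search with two swaps per step has ratio $O(k^2)^{2k}$. The number of steps is controlled by a starting point computed with the algorithm of \cite{Nik15}. None of these components is needed here. In later work, the same authors derived exchange inequalities from the mixing of random walks \cite{AV21}. Anstreicher et al.\ \cite{AFLLP26} recently gave convex relaxations of the general problem, reductions to the positive semidefinite case, and an approximation algorithm.

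The algorithm we analyze is classical. It is also called adaptive cross approximation \cite{Beb00}, and it is well known to be the greedy method for our problem: each step adds the row and column that make the new determinant largest in absolute value \cite{CKM20}. The closest earlier guarantee we know concerns positive semidefinite matrices. There the method amounts to greedy selection of vectors, and the bound of \c{C}ivril and Magdon-Ismail \cite{CM09} gives the ratio $(k!)^2$. For general matrices, Cortinovis, Kressner and Massei \cite{CKM20} bound the error of the resulting low-rank approximation, and they show by example that the determinant can be exponentially far from optimal. We are not aware of an earlier statement of the guarantee in Theorem~\ref{thm:main} for this algorithm.

\subsection{Techniques}

Let $p_1,\dots,p_k$ be the pivots. Their product is, up to sign, the determinant that the algorithm finds. The point of the proof is that the same numbers certify an upper bound on the optimum. Just before step $t$, elimination has written
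\[
A=(\text{a matrix of rank less than }t)+(\text{a matrix with entries at most }\abs{p_t}\text{ in magnitude}).
\]
Every $k\times k$ submatrix inherits this decomposition. Its $t$-th singular value is therefore at most $k\abs{p_t}$, and its determinant is at most $k^k\abs{p_1\cdots p_k}$ in magnitude. Section~\ref{sec:upper} gives this step directly, without singular values. We never compare one pivot with another, so it does no harm that the pivots can grow by a quasi-polynomial factor \cite{SU26}.

Each ingredient is standard, and only their combination is our contribution. The singular value estimate is the easy half of the Eckart--Young--Mirsky theorem. Wilkinson \cite{Wil61} bounded products of pivots from above by Hadamard's inequality, and Gilles \cite{Gil26} bounds them from above by singular values of $A$. We need a bound from below, and so we apply these tools to the competing submatrix. The idea of comparing determinants with approximation errors along a greedy sequence is borrowed from work on widths and $s$-numbers \cite{DPW13,Ull24}; see \cite{Ull26,Ske26} for recent related bounds.

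\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. We write $A(i,j)$ for an entry of $A$, and $A_{I,J}$ for the submatrix on rows $I$ and columns $J$. The largest absolute value of an entry is $\norm{A}_{\max}$, and the Euclidean length of a vector $x$ is $\norm{x}$. Beyond basic linear algebra, we use one fact.

\begin{fact}[Hadamard's Inequality]\label{fact:hadamard}
If $X\in\R^{k\times k}$ has columns $x_1,\dots,x_k$, then $\abs{\det(X)}\le\prod_{t=1}^k\norm{x_t}$.
\end{fact}

\section{Subdeterminant Maximization via Complete Pivoting}\label{sec:pivot}

Algorithm~\ref{alg:pivot} maintains a residual matrix. At each step it takes a largest entry of the residual as the pivot, and subtracts the rank one matrix that clears the pivot's row and column.

\begin{algorithm}[ht]
\DontPrintSemicolon
$R_1\leftarrow A$\;
\For{$t=1,\dots,k$}{
  Choose $(i_t,j_t)$ maximizing $\abs{R_t(i_t,j_t)}$, and let $p_t\leftarrow R_t(i_t,j_t)$\;
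  \lIf{$p_t=0$}{stop and output $I=J=[k]$}
  $u_t\leftarrow(\text{column $j_t$ of $R_t$})/p_t$ and $v_t^\top\leftarrow\text{row $i_t$ of $R_t$}$\;
  $R_{t+1}\leftarrow R_t-u_tv_t^\top$\;
}
Output $I=\{i_1,\dots,i_k\}$ and $J=\{j_1,\dots,j_k\}$\;
\caption{Gaussian Elimination with Complete Pivoting}\label{alg:pivot}
\end{algorithm}

Summing the updates gives
\begin{equation}\label{eq:rank}
A-R_t=\sum_{s<t}u_sv_s^\top,\qquad\text{and hence}\qquad\rank(A-R_t)<t.
\end{equation}
The value of the output is given by the usual LU factorization, whose proof we recall.

\begin{proposition}\label{prop:lu}
After $r$ elimination steps with nonzero pivots, whether or not these are largest entries, the sets $I=\{i_1,\dots,i_r\}$ and $J=\{j_1,\dots,j_r\}$ have size $r$, and
\[
\abs{\det(A_{I,J})}=\abs{p_1\cdots p_r}.
\]
\end{proposition}

\begin{proof}
Step $t$ makes row $i_t$ and column $j_t$ of the residual zero, and a zero row or column stays zero. So no row or column is chosen twice, and $R_{r+1}$ vanishes on $I\times J$. List the rows and columns in the order chosen. By \eqref{eq:rank} we have $A_{I,J}=LU$, where $L(s,t)=u_t(i_s)$ and $U(t,s)=v_t(j_s)$. Both of these entries are zero for $s<t$, so $L$ and $U$ are triangular. Their diagonal entries are $L(t,t)=1$ and $U(t,t)=p_t$.
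\end{proof}

The comparison with the optimum comes from the next lemma, proved in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:upper}
If $A,R_1,\dots,R_k\in\R^{m\times n}$ satisfy $\rank(A-R_t)<t$ for every $t\in[k]$, then
\[
\maxdet_k(A)\le k^k\prod_{t=1}^k\norm{R_t}_{\max}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pivoting rule says that $\abs{p_t}=\norm{R_t}_{\max}$. If some $p_t$ is zero, then $R_t=0$, and \eqref{eq:rank} gives $\rank(A)<k$. In this case $\maxdet_k(A)=0$ and any output is optimal. Otherwise \eqref{eq:rank}, Lemma~\ref{lem:upper} and Proposition~\ref{prop:lu} give
\[
\maxdet_k(A)\le k^k\abs{p_1\cdots p_k}=k^k\abs{\det(A_{I,J})}.
\]

There are at most $k$ steps, each taking $O(mn)$ operations. For rational inputs, the sizes of the numbers are bounded as in \cite{Edm67}. Any nonzero entry of $R_t$ could serve as the $t$-th pivot in Proposition~\ref{prop:lu}, so up to sign it is a minor of $A$ of order $t$ divided by one of order $t-1$ (the empty minor being $1$). In lowest terms it therefore has polynomial bit length.
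\end{proof}

\begin{remark}
The factor $k^k$ is exact for this algorithm whenever there is a matrix $H\in\{\pm1\}^{k\times k}$ with $HH^\top=kI_k$, for instance when $k$ is a power of two. We adapt the Hadamard matrix example given for local search in \cite{AV20}. For $0<\varepsilon<1$, let
\[
X=\begin{bmatrix}I_k\\ \sqrt{1-\varepsilon}\,H\end{bmatrix},\qquad
D=\diag(\varepsilon,\varepsilon^2,\dots,\varepsilon^k),\qquad
A=XDX^\top,
\]
and let $x_1,\dots,x_k$ be the columns of $X$. By induction, $R_t=\sum_{s=t}^k\varepsilon^sx_sx_s^\top$. Indeed, the $(t,t)$ entry of this matrix is $\varepsilon^t$, and all other entries are smaller in magnitude; in the lower right block this follows from $(1-\varepsilon)\sum_{s=t}^k\varepsilon^s<\varepsilon^t$. Pivoting at $(t,t)$ removes exactly the term $s=t$. The algorithm thus outputs the upper left block $D$, whereas the lower right block $(1-\varepsilon)HDH^\top$ has determinant $(1-\varepsilon)^kk^k\det(D)$. The ratio tends to $k^k$ as $\varepsilon\to0$.
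\end{remark}

\section{From Low-Rank Approximation to Global Optimality}\label{sec:upper}

It remains to prove Lemma~\ref{lem:upper}. We do so by applying Hadamard's inequality in a suitable orthonormal basis.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $M$ be any $k\times k$ submatrix of $A$, and let $E_t$ be the submatrix of $R_t$ on the same rows and columns. Then $\rank(M-E_t)<t$.

Choose orthonormal vectors $q_k,q_{k-1},\dots,q_1\in\R^k$, in this order, with $q_t\in\ker(M-E_t)$. This is possible because the kernel has dimension at least $k-t+1$, while orthogonality to $q_{t+1},\dots,q_k$ imposes only $k-t$ linear conditions.

By Cauchy--Schwarz, each of the $k$ coordinates of $Mq_t=E_tq_t$ has magnitude at most $\sqrt{k}\,\norm{R_t}_{\max}$, so $\norm{Mq_t}\le k\norm{R_t}_{\max}$. The matrix $Q$ with columns $q_1,\dots,q_k$ is orthogonal, and Fact~\ref{fact:hadamard} gives
\[
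\abs{\det(M)}=\abs{\det(MQ)}\le\prod_{t=1}^k\norm{Mq_t}\le k^k\prod_{t=1}^k\norm{R_t}_{\max}.\qedhere
\]
\end{proof}

\end{document}
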